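\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\upshape{(\roman*)}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}
\title{Conjunction-free minions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excluded-minor structure theorem is proved for functions of several arguments between finite sets. If no large conjunction or disjunction can be obtained from a function by identifying arguments and substituting constants, then it is a function of boundedly many polynomials of bounded degree over prime fields of bounded size. The minions that exclude large conjunctions are exactly the finite unions of minions given by programs over finite nilpotent groups. As consequences, the obstructions to bounded degree over $\IF_p$ are determined for Boolean functions, and every finite set is shown to carry only countably many supernilpotent clones, all finitely related.
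\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be nonempty finite sets. The \emph{minors} of a function $f\colon A^n\to B$ are the functions obtained by substituting variables for its variables. A \emph{minion} is a class of functions that contains the minors of all its members.

Minions are the classes definable by relation pairs, as shown by Pippenger~\cite{Pip}. They are also the classes definable by forbidden minors, which invites a comparison with minor-closed classes of graphs. The theory of graph minors has two main theorems: graphs are well-quasi-ordered, and the graphs that exclude a given minor have a definite structure. For functions, the analogue of the first theorem is false. There are infinite antichains of Boolean functions and continuum many Boolean minions~\cite{Pip}, and every countable poset with finite principal ideals embeds in the minor order (Couceiro and Pouzet~\cite{CouPou}).

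One way to obtain a description nevertheless is to require stability under composition with a clone $C_1$ on the right and a clone $C_2$ on the left~\cite{CouFol}. Aichinger and Mayr~\cite{AicMay} proved the descending chain condition when $C_2$ has an edge operation. Sparks~\cite{Sparks} found the number of stable classes when $C_1$ is trivial and $\card B=2$. Lehtonen listed the 93 Boolean minions closed under the majority operation~\cite{Leh-maj}, and later completed the count for all pairs of Boolean clones~\cite{Leh-all}. In this line of work the algebraic structure is part of the hypothesis.

Here we look for an analogue of the second theorem. We impose no stability condition, exclude the simplest functions of large arity, namely conjunctions and disjunctions, and ask what remains. Parity is an obvious example of a Boolean function from which no large conjunction or disjunction can be obtained by identifying arguments and substituting constants. More examples come from groups. A program over a finite group multiplies a sequence of group elements, each determined by one input bit, and returns a value determined by the product.

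\begin{theorem}[{Barrington, Straubing, Th\'erien \cite{BST}}]
\label{thm:BST}
For every finite nilpotent group $G$ there is a number $k$ such that no program over $G$ computes the conjunction of $k$ variables.
\end{theorem}

The reason is that such a program evaluates a bounded number of polynomials of bounded degree. Our main result, Theorem~\ref{thm:main}, is the converse for arbitrary functions: there is no other way to avoid large conjunctions. In the Boolean case it says the following.

\begin{quote}
\emph{For every $k$ there is an $r$ with this property. If neither the $k$-ary conjunction, nor the $k$-ary disjunction, nor their negations can be obtained from a Boolean function $f$ by identifying arguments and substituting constants, then $f=\Gamma(P_1,\dots,P_r)$ for some function $\Gamma$ and some polynomials $P_i$ of degree at most $r$ over prime fields with at most $r$ elements.}
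\end{quote}

The theorem holds for all finite $A$ and $B$, and it describes the classes as well as the functions. Every minion without large conjunctions is generated by finitely many programs over nilpotent groups, and it is well-quasi-ordered. We draw four consequences.
\begin{enumerate}
\item For all clones $C_1$ and $C_2$, there are only countably many $(C_1,C_2)$-stable classes without large conjunctions, and each is defined by one relation pair.
\item A finite algebra is supernilpotent if and only if its term operations have the above polynomial form with a common $r$. Its clone is then finitely related and has only countably many subclones. No Mal'cev condition is assumed. For Mal'cev algebras, finite relatedness is known from~\cite{AMM}, and polynomial representations in prime power order from~\cite{Aic}.
\item A Boolean function of large degree over $\IF_p$ contains a large conjunction, a large disjunction, or a large counter modulo a prime other than $p$, up to negation.
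\item The Boolean functions that exclude a given function $g$ and its negation, under substitution of literals and constants, form a class with countably many subminions if and only if $g$ or its negation is a conjunction of literals.
\end{enumerate}

Apart from Theorem~\ref{thm:BST}, two earlier results are close to ours. Bergelson and Leibman~\cite{BerLei} characterized inverse limits of nilsystems, among minimal dynamical systems, by $\mathrm{IP}^*_r$-recurrence. The absence of large conjunctions is a recurrence property of the same kind, though for a function on $A^n$ with no dynamics given. Blatter, Draisma, and Rupniewski~\cite{BDR} proved that tensors of a fixed order over a finite field are well-quasi-ordered by restriction. There the polynomial structure is assumed, whereas we have to construct it. Our induction, which alternates between fixing finitely many coordinates and factoring out a part of top degree, is modelled on theirs and on that of Draisma~\cite{Dra}. The abelian group that we factor out is analogous to the structure groups of Host and Kra~\cite{HosKra} and of Antol\'in Camarena and Szegedy~\cite{CamSze}. We do not use any results of these papers.

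The paper has the following plan. Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:CF} we define conjunction-free functions and derive two properties from Ramsey theory. In Section~\ref{sec:systems} we take these properties as axioms and carry out the induction. The main theorem is stated and proved in Section~\ref{sec:main}, and its consequences in Section~\ref{sec:conseq}. Section~\ref{sec:concl} mentions what is left open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General}

We write $[n]:=\{1,\dots,n\}$, and $\sqcup$ denotes disjoint union. Countable means finite or countably infinite.

A quasi-order is a \emph{well-quasi-order} if every infinite sequence $q_1,q_2,\dots$ has terms $q_i\le q_j$ with $i<j$. We use three standard facts. A quasi-order is a well-quasi-order if and only if its downsets satisfy the descending chain condition. In that case every downset is a finite union of directed downsets. A well-founded quasi-order that is not a well-quasi-order has an infinite antichain.

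Besides Ramsey's theorem, we need the Ramsey theorem for parameter sets over a one-letter alphabet. The case $t=1$ is the finite unions theorem.

\begin{theorem}[{Graham, Rothschild \cite{GraRot}}]
\label{thm:GR}
For all $t$, $m$, $c$ there is an $N$ with the following property. Colour with $c$ colours the tuples $(T_1,\dots,T_t)$ of pairwise disjoint nonempty subsets of $[N]$ with $\min T_1<\dots<\min T_t$. Then there are pairwise disjoint nonempty sets $Q_1,\dots,Q_m\subseteq[N]$ such that all such tuples whose entries are unions of some of the $Q_i$ have the same colour.
\end{theorem}

\subsection{Functions, minors, and stability}

The sets $A$ and $B$ are fixed, and all bounds may depend on them. We allow the arguments of a function to be indexed by any finite set. For $f\colon A^I\to B$ and $\sigma\colon I\to J$, the minor $f_\sigma\colon A^J\to B$ is given by $f_\sigma(\vect a):=f(\vect a\circ\sigma)$. We write $g\le f$ if $g$ is a minor of $f$. Up to the equivalence induced by $\le$, a function has only finitely many minors, so this quasi-order is well-founded. Minions are its downsets. The set of $m$-ary members of a class $K$ is denoted by $K^{(m)}$.

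A \emph{relation pair} $(R,S)$ consists of $R\subseteq A^\ell$ and $S\subseteq B^\ell$. It defines the minion of all functions that, applied coordinatewise to tuples in $R$, always give a tuple in $S$. A clone is \emph{finitely related} if it consists of all operations preserving some finite set of relations.

Let $C_1$ be a clone on $A$ and $C_2$ a clone on $B$. A class $K$ is \emph{$(C_1,C_2)$-stable} if it is closed under substituting members of $C_1$ into members of $K$, and members of $K$ into members of $C_2$. Every such class is a minion.

\subsection{Polynomial maps and nilpotent programs}

Let $H$ be an abelian group. A map $P\colon A^n\to H$ is \emph{polynomial of degree at most $r$} if it is a sum of maps each of which depends on at most $r$ arguments. For $A=\{0,1\}$ and $H=\IF_p$ this is the usual notion of degree.

\begin{definition}
A function $f\colon A^n\to B$ has \emph{rank at most $r$} if $f=\Gamma\circ P$, where $P$ is a polynomial map of degree at most $r$ into an abelian group $H$ with $\card H\le r$, and $\Gamma\colon H\to B$ is arbitrary.
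\end{definition}

A representation $f=\Gamma\circ P$ gives the representation $f_\sigma=\Gamma\circ P_\sigma$, so taking minors does not increase the rank.

\begin{definition}
A \emph{nilpotent program} consists of finite sets $J\ne\emptyset$ and $E$, a finite nilpotent group $G$, and maps $\varphi\colon A^J\times A^E\to G$ and $\psi\colon A^J\times G\to B$. Its \emph{functions} are
\[
w_n(\vect z,\vect x_1,\dots,\vect x_n):=\psi\bigl(\vect z,\ \varphi(\vect z,\vect x_1)\cdots\varphi(\vect z,\vect x_n)\bigr)\qquad(n\ge0),
\]
where $\vect z\in A^J$ and $\vect x_i\in A^E$. Its \emph{minion} is the class of all minors of these functions.
\end{definition}

The next lemma is a version of a classical fact; see~\cite{BST}.

\begin{lemma}
\label{lem:program-rank}
The functions of a nilpotent program have bounded rank. They can all be represented over one group $H$ that is a direct product of groups of prime order. If $G$ is a $p$-group, then $H$ can be taken to be a vector space over $\IF_p$.
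\end{lemma}

\begin{proof}
The group $G$ is the direct product of its Sylow subgroups $G_p$. Let $\varphi_p$ be the corresponding components of $\varphi$. The augmentation ideal of the group algebra $\IF_p[G_p]$ is nilpotent. Choose $c$ so that its $(c+1)$-st power is zero for every $p$. Then, in $\IF_p[G_p]$,
\[
\prod_{i=1}^n\varphi_p(\vect z,\vect x_i)=\sum_{S\subseteq[n],\ \card S\le c}\ \prod_{i\in S}\bigl(\varphi_p(\vect z,\vect x_i)-1\bigr),
\]
with all products taken in increasing order of $i$. Each summand depends on at most $\card J+c\card E$ arguments. Embed the set $A^J$ in a finite vector space $H_0$ over a prime field of our choice. The value of $w_n$ is determined by $\vect z$ and the above products. Hence we may take $H:=H_0\times\prod_p\IF_p[G_p]$, where $p$ ranges over the prime divisors of $\card G$.
\end{proof}

\section{Properties of conjunction-free functions}
\label{sec:CF}

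Let $\vect a,\vect b\in A^n$, and let $S_1,\dots,S_N$ be pairwise disjoint, possibly empty, subsets of $[n]$. For $T\subseteq[N]$, let $\gamma(T)$ be the tuple that agrees with $\vect b$ on $\bigcup_{i\in T}S_i$ and with $\vect a$ elsewhere. We call $\gamma$ a \emph{cube} of dimension $N$ with \emph{blocks} $S_i$. Its \emph{width} is the number of distinct pairs $(a_v,b_v)$ with $v\in S_1\cup\dots\cup S_N$.

\begin{definition}
A \emph{$k$-conjunction} in $f\colon A^n\to B$ is a cube $\gamma$ of dimension $k$ and width $1$ such that $f(\gamma(T))$ has the same value for all $T\ne\emptyset$ and a different value for $T=\emptyset$. We denote by $\CF_k$ the class of functions with no $k$-conjunction. A class is \emph{conjunction-free} if it is included in $\CF_k$ for some $k\ge1$.
\end{definition}

A Boolean function has a $k$-conjunction exactly when identifying arguments and substituting constants can turn it into $x_1\wedge\dots\wedge x_k$, or $x_1\vee\dots\vee x_k$, or the negation of one of these.

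If $\gamma$ is a $k$-conjunction in $f_\sigma$, then $T\mapsto\gamma(T)\circ\sigma$ is one in $f$. So $\CF_k$ is a minion. It is clearly also closed under substitution of constants.

The first lemma is the easy direction of our main theorem. It is essentially Theorem~\ref{thm:BST}.

\begin{lemma}
\label{lem:rank-CF}
For every $r$ there is a $k$ such that all functions of rank at most $r$ belong to $\CF_k$.
\end{lemma}

\begin{proof}
Let $f=\Gamma\circ P$ as in the definition of rank, and let $\gamma$ be a cube of dimension $k$. Each coordinate of $\gamma(T)$ depends on the membership in $T$ of at most one index. Therefore $P(\gamma(T))=\sum_{S\subseteq T,\,\card S\le r}c_S$ for suitable $c_S\in H$.

Put $M:=r!\,\card H$. If $k$ is large in terms of $r$, then Ramsey's theorem gives a set $T$ of size $M$ such that $c_S$ depends only on $\card S$ for $S\subseteq T$, $\card S\le r$. For $1\le i\le r$, the number $\binom Mi=\frac Mi\binom{M-1}{i-1}$ is divisible by $\card H$. So $P(\gamma(T))=P(\gamma(\emptyset))$, and $\gamma$ is not a conjunction.
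\end{proof}

We now show that a conjunction-free function returns to its initial value on every large cube, whatever the width, and that several functions do so simultaneously.

\begin{lemma}
\label{lem:return}
For all $k$ and $r$ there is an $N=N(k,r)$ with the following property. If $f_1,\dots,f_r\in\CF_k$ and $\gamma_i$ is a cube of dimension $N$ in the domain of $f_i$, then there is a nonempty $T\subseteq[N]$ with $f_i(\gamma_i(T))=f_i(\gamma_i(\emptyset))$ for all $i$.
\end{lemma}

\begin{proof}
Consider first one function $f$ and one cube $\gamma$. We use induction on the width $w$, which is at most $\card A^2$. The case $w=0$ is trivial. If $w=1$, colour each nonempty $T$ by $f(\gamma(T))$, and apply Theorem~\ref{thm:GR} with $t=1$ and $m=k$. The common colour must be $f(\gamma(\emptyset))$, since otherwise we would have a $k$-conjunction.

Let $w\ge2$, and let $M$ be a dimension that suffices for all smaller widths. Split each block as $S_i=S_i'\sqcup S_i''$, where $S_i''$ consists of the positions at which $(a_v,b_v)$ is one fixed pair among the $w$ that occur. For $T',T''\subseteq[N]$, let $F(T',T'')$ be the value of $f$ at the tuple that agrees with $\vect b$ on $\bigcup_{i\in T'}S_i'\cup\bigcup_{i\in T''}S_i''$ and with $\vect a$ elsewhere.

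If $N$ is large, two applications of Theorem~\ref{thm:GR} give disjoint nonempty sets $Q_1,\dots,Q_{M+1}$, numbered by increasing minima, and $c_1,c_2,c_3\in B$ such that
\[
F(T,\emptyset)=c_1,\qquad F(T,T)=c_2,\qquad F(T_1\cup T_2,T_2)=c_3.
\]
Here $T$, $T_1$, $T_2$ are any nonempty unions of the $Q_i$ with $T_1\cap T_2=\emptyset$ and $\min T_1<\min T_2$. Put $Q:=Q_1\cup\dots\cup Q_{M+1}$. We apply the induction hypothesis to three cubes of dimension $M$ and width less than $w$.
\begin{itemize}
\item The values $F(T,\emptyset)$, with $T$ a union of some of $Q_1,\dots,Q_M$, give $c_1=F(\emptyset,\emptyset)$.
\item The values $F(T\cup Q_{M+1},Q_{M+1})$, with the same sets $T$, give $c_3=c_2$.
\item The values $F(Q,T)$, with $T$ a union of some of $Q_2,\dots,Q_{M+1}$, give $c_3=c_1$.
\end{itemize}
Thus $f(\gamma(Q_1))=c_2=f(\gamma(\emptyset))$, which settles the case $r=1$.

For general $r$, suppose that no $T$ works. Colour each nonempty $T$ by the least $i$ for which it fails. If $N$ is large, Theorem~\ref{thm:GR} gives $N(k,1)$ disjoint sets whose nonempty unions all have the same colour $i$. The restriction of $\gamma_i$ to the unions of these sets is a cube that contradicts the case $r=1$.
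\end{proof}

\begin{lemma}
\label{lem:ball}
Let $f,g\in\CF_k$ have domain $A^n$, and let $\vect a\in A^n$. If $f$ and $g$ agree on all tuples within Hamming distance $N(k,2)$ of $\vect a$, then $f=g$.
\end{lemma}

\begin{proof}
Otherwise choose $\vect b$ with $f(\vect b)\ne g(\vect b)$ as close to $\vect a$ as possible. Pick $N(k,2)$ positions at which $\vect b$ differs from $\vect a$. Let $\gamma$ be the cube that starts at $\vect b$, has these positions as singleton blocks, and changes them to their values in $\vect a$. By the choice of $\vect b$, we have $f(\gamma(T))=g(\gamma(T))$ for all $T\ne\emptyset$. Lemma~\ref{lem:return} now gives $f(\vect b)=g(\vect b)$, a contradiction.
\end{proof}

\section{Recurrent systems}
\label{sec:systems}

Our induction passes to quotients whose elements are no longer functions, so we need an abstract setting. The example to keep in mind is a function with a very large set $V$ of arguments, together with those minors in which all but finitely many arguments are identified with a distinguished variable $z_*$.

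For a finite set $I$, put $I_*:=I\sqcup\{*\}$. A \emph{pointed map} from $I$ to $J$ is a map $\pi\colon I_*\to J_*$ with $\pi(*)=*$. An \emph{$I$-labelling} of a set $V$ is a map $\sigma\colon V\to I_*$ whose support $\supp\sigma:=\sigma^{-1}(I)$ is finite. The labelling with empty support is denoted by $0$. If $\sigma$ and $\tau$ have disjoint supports, then $\sigma+\tau$ agrees with each of them on its support and equals $*$ elsewhere. For labellings $\tau_1,\tau_2,\dots$ with pairwise disjoint supports and a finite set $T$, we write $\tau_T:=\sum_{i\in T}\tau_i$.

A \emph{system} $X$ on $V$ consists of, for each finite set $I$, a map $\sigma\mapsto[\sigma]$ from the $I$-labellings of $V$ onto a finite set $X(I)$. We require that $[\sigma]=[\tau]$ implies $[\pi\sigma]=[\pi\tau]$ for every pointed map $\pi$. Thus pointed maps act by $\pi[\sigma]:=[\pi\sigma]$.

For $S\subseteq I$ and $x\in X(I)$, the \emph{restriction} $x|_S\in X(S)$ is the image of $x$ under the pointed map that fixes $S$ and sends $I\setminus S$ to $*$. Restriction is a left inverse of the map $X(S)\to X(I)$ induced by inclusion. We therefore regard $X(S)$ as a subset of $X(I)$.

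\begin{definition}
Let $X$ be a system.
\begin{enumerate}
\item $X$ has \emph{degree at most $d$} if, for every $I$, each $x\in X(I)$ is determined by its restrictions $x|_S$ with $\card S\le d$.
\item $X$ is \emph{recurrent} if for all $I$ and $r$ there is an $N$ with the following property. Let $\sigma_1,\dots,\sigma_r,\tau_1,\dots,\tau_N$ be $I$-labellings such that the supports of the $\tau_i$ are disjoint from each other and from those of the $\sigma_j$. Then there is a nonempty $T\subseteq[N]$ with $[\sigma_j+\tau_T]=[\sigma_j]$ for all $j$.
\end{enumerate}
\end{definition}

In this section $U$ and $W$, with or without indices or primes, denote finite subsets of $V$. Let $\iota_U$ be the $U$-labelling that is the identity on $U$ and equals $*$ elsewhere. The \emph{localization} $X_U$ is the system on $V\setminus U$ given by
\[
[\sigma]_U:=[\iota_U+\sigma]\in X(U\sqcup I).
\]
Thus $X_U(I)\subseteq X(U\sqcup I)$, and a pointed map $\pi$ acts on $X_U(I)$ as $\id_U\sqcup\pi$. Moreover $X_\emptyset=X$ and $(X_U)_W=X_{U\cup W}$.

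Let $\mathcal S$ be a family of subsets of $I$ that is closed under taking subsets. Elements $x_S\in X(J\sqcup S)$, $S\in\mathcal S$, are \emph{compatible} if $x_S|_{J\sqcup R}=x_R$ whenever $R\subseteq S$.

\begin{definition}
\label{def:tame}
Let $X$ be a system.
\begin{enumerate}
\item $X$ is \emph{complete over $U$} if the following holds for all sufficiently large $m$. For every finite $I$ and all compatible elements $x_S\in X_U(S)$, where $S\subseteq I$ and $\card S\le m$, there is an $x\in X(U\sqcup I)$ with $x|_{U\sqcup S}=x_S$ for all such $S$. (We do not require $x\in X_U(I)$.)
\item A \emph{word model} of $X$ consists of finite sets $J$ and $E$ and elements
\[
w_n\in X\bigl(J\sqcup([n]\times E)\bigr)\qquad(n\ge0)
\]
with two properties. First, restricting $w_{n+1}$ to the complement of any block $\{i\}\times E$, and renumbering the other blocks in order, gives $w_n$. Second, every element of every $X(I)$ has the form $\pi w_n$ for some $n$ and some pointed map $\pi$.
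\item $X$ is \emph{tame} if it is complete over some $U$ and has a word model.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:tame}
Every recurrent system of finite degree is tame.
\end{theorem}

The proof occupies the rest of this section. If some localization has smaller degree, we pass to it. Otherwise we construct a nontrivial abelian group that acts freely on a localization, and we pass to the orbits.

\begin{lemma}
\label{lem:local}
Let $X$ be a system.
\begin{enumerate}
\item\label{it:inherit} If $X$ is recurrent, then so is $X_U$. If $X$ has degree at most $d$, then so does $X_U$.
\item\label{it:transfer} Let $W\subseteq U$, and let $\rho$ be an $I$-labelling supported in $U\setminus W$. There is a pointed map from $U\sqcup I$ to $W\sqcup I$ that fixes $I$ pointwise and sends $[\sigma]_U$ to $[\rho+\sigma]_W$ for every $I$-labelling $\sigma$ of $V\setminus U$.
\item\label{it:tame} If $X_U$ is tame, then so is $X$.
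\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:inherit} Apply the recurrence of $X$ to the labellings $\iota_U+\sigma_j$. For the degree, note that a subset of $U\sqcup I$ of size at most $d$ lies in some $U\sqcup S$ with $\card S\le d$.

\ref{it:transfer} Take the map that is the identity on $W\sqcup I$ and equals $\rho$ on $U\setminus W$.

\ref{it:tame} If $X_U$ is complete over $W$, then $X$ is complete over $U\cup W$. By \ref{it:transfer}, every element of $X(I)$ is the image of an element of $X_U(I)$ under a pointed map from $U\sqcup I$ to $I$. So a word model of $X_U$ becomes a word model of $X$ when $J$ is replaced by $U\sqcup J$.
\end{proof}

Fix $d\ge1$, and put $D:=[d]$. In any system, the \emph{boundary} of $x\in X(D)$ is $\partial x:=(x|_S)_{S\subsetneq D}$. Let $c(X)$ be the largest number of elements of $X(D)$ that have the same boundary. Applying Lemma~\ref{lem:local}\ref{it:transfer} to each proper subset of $D$, we get, for $D$-labellings as in that lemma,
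\begin{equation}
\label{eq:boundary}
\partial[\sigma]_U=\partial[\tau]_U\quad\Longrightarrow\quad\partial[\rho+\sigma]_W=\partial[\rho+\tau]_W.
\end{equation}

\begin{lemma}
\label{lem:top}
Let $X$ have degree at most $d$. Then $x\in X(J\sqcup D)$ is determined by $x|_D$ and the restrictions $x|_{J\sqcup S}$ with $S\subsetneq D$. In particular, $[\sigma]_U\in X_U(D)$ is determined by $\partial[\sigma]_U$ and $[\sigma]$, and $c(X_U)\le c(X)$.
\end{lemma}

\begin{proof}
Every subset of $J\sqcup D$ of size at most $d$, other than $D$, lies in some $J\sqcup S$ with $S\subsetneq D$. This proves the first two claims. It follows that $[\sigma]_U\mapsto[\sigma]$ sends distinct elements with a common boundary to distinct elements with a common boundary.
\end{proof}

In Lemmas~\ref{lem:sphere}--\ref{lem:lift} we assume that \emph{$X$ is recurrent, $X$ has degree at most $d$, and no localization of $X$ has degree at most $d-1$.}

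A \emph{sphere over $U$} is a $D$-labelling $\tau$ of $V\setminus U$ with $\partial[\tau]_U=\partial[0]_U$. It is then a sphere over every subset of $U$. Spheres play the role of a monomial of degree $d$ that interacts with none of the arguments in $U$.

\begin{lemma}
\label{lem:sphere}
There is a $t\in X(D)$ with $t\ne[0]$ such that for every $U$ there is a sphere $\tau$ over $U$ with $[\tau]=t$.
\end{lemma}

\begin{proof}
Since $X(D)$ is finite, it suffices to find, for each $U$, a sphere $\tau$ over $U$ with $[\tau]\ne[0]$. Indeed, if each $t\ne[0]$ failed for some set $U$, they would all fail for the union of these sets.

For every $W$, the system $X_W$ has two distinct elements with the same restrictions to all sets of size less than $d$. As $X_W$ has degree at most $d$, they differ on some set of size $d$. Restricting to this set and using Lemma~\ref{lem:top}, we obtain $D$-labellings $\sigma,\tau$ of $V\setminus W$ with $\partial[\sigma]_W=\partial[\tau]_W$ and $[\sigma]\ne[\tau]$.

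Now fix $U$. Choose such pairs $(\sigma_i,\tau_i)$ recursively for the sets
\[
U_i:=U\cup\bigcup_{j<i}(\supp\sigma_j\cup\supp\tau_j)\qquad(i=1,2,\dots).
\]
Let $N$ be given by the recurrence of $X_U$ for $I=D$ and $r=3$. By Ramsey's theorem we may pass to a subsequence of the triples $(U_i,\sigma_i,\tau_i)$ in which $[\sigma_T]_U$ depends only on $\card T$ for $\card T\le N$. Put $\ell:=N+1$. Recurrence gives a nonempty $T\subseteq[N]$ with
\begin{equation}
\label{eq:three}
[\sigma_T]_U=[0]_U,\qquad[\sigma_T+\sigma_\ell]_U=[\sigma_\ell]_U,\qquad[\sigma_T+\tau_\ell]_U=[\tau_\ell]_U.
\end{equation}
Pick $i\in T$, and put $\rho:=\sigma_{T\setminus\{i\}}$ and $\tau:=\rho+\tau_\ell$. By the choice of the subsequence, $[\rho+\sigma_\ell]_U=[\sigma_T]_U=[0]_U$. By~\eqref{eq:boundary}, $\partial[\tau]_U=\partial[\rho+\sigma_\ell]_U$. So $\tau$ is a sphere over $U$.

Suppose that $[\tau]=[0]$, that is, $[\rho+\tau_\ell]=[\rho+\sigma_\ell]$. Put $W:=\supp\sigma_i$. This set lies in $U_\ell$ and is disjoint from $\supp\rho$. By~\eqref{eq:boundary} and Lemma~\ref{lem:top}, $[\rho+\tau_\ell]_W=[\rho+\sigma_\ell]_W$. Adding $\sigma_i$ by Lemma~\ref{lem:local}\ref{it:transfer}, we get $[\sigma_T+\tau_\ell]=[\sigma_T+\sigma_\ell]$. Now~\eqref{eq:three} gives $[\tau_\ell]=[\sigma_\ell]$, a contradiction.
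\end{proof}

Fix such a $t$. For $x=[\sigma]\in X(I)$ and a pointed map $\alpha$ from $D$ to $I$, define
\[
e_\alpha\cdot x:=[\sigma+\alpha\tau],\qquad\text{where $\tau$ is a sphere over $\supp\sigma$ with $[\tau]=t$.}
\]

\begin{lemma}
\label{lem:action}
The operators $e_\alpha$ are well defined and have the following properties.
\begin{enumerate}
\item\label{it:natural} $\pi(e_\alpha\cdot x)=e_{\pi\alpha}\cdot\pi x$ for every pointed map $\pi$.
\item\label{it:degenerate} If $*\in\alpha(D)$, then $e_\alpha$ is the identity.
\item\label{it:commute} The operators $e_\alpha$ on $X(I)$ commute.
\item\label{it:order} There is a $\kappa\ge1$ such that $e_\alpha^\kappa$ is the identity for all $I$ and $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\sigma+\tau$ as an $(I\sqcup D)$-labelling, and put $\hat x:=[\sigma+\tau]$. Then $\hat x|_D=t$. Since $\tau$ is a sphere over $\supp\sigma$, Lemma~\ref{lem:local}\ref{it:transfer} gives $\hat x|_{I\sqcup S}=x$ for all $S\subsetneq D$. By Lemma~\ref{lem:top}, $\hat x$ depends only on $x$. Now $e_\alpha\cdot x$ is the image of $\hat x$ under the map that is the identity on $I$ and equals $\alpha$ on $D$, so it is well defined. If $*\in\alpha(D)$, this map factors through the restriction to some $I\sqcup S$ with $S\subsetneq D$, which proves \ref{it:degenerate}. Statement \ref{it:natural} holds because $\supp\pi\sigma\subseteq\supp\sigma$.

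\ref{it:commute} Let $D_1$ and $D_2$ be disjoint copies of $D$, with bijections $\varepsilon_i\colon D\to D_i$. Regard $x$ as an element of $X(I\sqcup D_1\sqcup D_2)$. A set of size at most $d$ includes at most one of $D_1$ and $D_2$. By \ref{it:natural} and \ref{it:degenerate}, the elements $e_{\varepsilon_1}\cdot(e_{\varepsilon_2}\cdot x)$ and $e_{\varepsilon_2}\cdot(e_{\varepsilon_1}\cdot x)$ have the same restriction to every such set, so they are equal. Given $\alpha_1$ and $\alpha_2$, apply the pointed map that fixes $I$ and equals $\alpha_i\varepsilon_i^{-1}$ on $D_i$.

\ref{it:order} Choose $\tau_1,\tau_2,\dots$ with $[\tau_i]=t$, each a sphere over the union of the supports of its predecessors. Then $[\tau_T]=e_{\id}^{\card T}\cdot[0]$ in $X(D)$. By recurrence, $e_{\id}^\kappa\cdot[0]=[0]$ for some $\kappa\ge1$.

Now regard $x\in X(I)$ as an element of $X(I\sqcup D)$, and let $\varepsilon$ be the inclusion of $D$ in $I\sqcup D$. The elements $e_\varepsilon^\kappa\cdot x$ and $x$ have the same restriction to each $I\sqcup S$ with $S\subsetneq D$, and both restrict to $[0]$ on $D$. They are equal by Lemma~\ref{lem:top}. Apply the pointed map that fixes $I$ and equals $\alpha$ on $D$.
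\end{proof}

Let $L(I)$ be the free $\IZ_\kappa$-module whose basis consists of symbols $e_\alpha$, one for each map $\alpha\colon D\to I$. Put $e_\alpha:=0$ in $L(I)$ if $*\in\alpha(D)$, and let pointed maps act linearly by $\pi e_\alpha:=e_{\pi\alpha}$. By Lemma~\ref{lem:action}, the finite abelian group $L(I)$ acts on $X(I)$, and
\begin{equation}
\label{eq:natural}
\pi(h\cdot x)=\pi h\cdot\pi x.
\end{equation}
The subgroup $L(I)$ of $L(U\sqcup I)$ preserves $X_U(I)$, since $e_\alpha\cdot[\sigma]_U=[\sigma+\alpha\tau]_U$ for a suitable sphere $\tau$ over $U\cup\supp\sigma$. So $L(I)$ also acts on $X_U(I)$, and~\eqref{eq:natural} holds in $X_U$.

\begin{lemma}
\label{lem:free}
There is a $U$ such that, for each $I$, all elements of $X_U(I)$ have the same stabilizer in $L(I)$.
\end{lemma}

\begin{proof}
We begin with $I=D$. By~\eqref{eq:natural}, in the situation of Lemma~\ref{lem:local}\ref{it:transfer},
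\begin{equation}
\label{eq:stab}
\text{if $h\in L(D)$ fixes $[\sigma]_U$, then $h$ fixes $[\rho+\sigma]_W$.}
\end{equation}
In particular, the stabilizer of $[0]_U$ in $L(D)$ can only shrink as $U$ grows. Choose $U_0$ so that this stabilizer, $\Lambda$, is as small as possible. Then $\Lambda$ is the stabilizer of $[0]_U$ for all $U\supseteq U_0$. For such $U$, the group $\Lambda$ fixes every $[\sigma]_U\in X_U(D)$ by~\eqref{eq:stab}, because it fixes $[0]_{U\cup\supp\sigma}$.

We claim that for some $U\supseteq U_0$ all elements of $X_U(D)$ have stabilizer exactly $\Lambda$. If not, we can recursively choose $D$-labellings $\sigma_i$ of $V\setminus U_i$, where $U_i:=U_0\cup\bigcup_{j<i}\supp\sigma_j$, and elements $h_i\in L(D)\setminus\Lambda$ such that $h_i$ fixes $[\sigma_i]_{U_i}$. By the recurrence of $X_{U_0}$, there is a nonempty $T$ with $[\sigma_T]_{U_0}=[0]_{U_0}$. Let $\ell:=\max T$. By~\eqref{eq:stab} with $\rho=\sigma_{T\setminus\{\ell\}}$, the element $h_\ell$ fixes $[\sigma_T]_{U_0}$. Hence $h_\ell\in\Lambda$, a contradiction.

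Take $U$ as in the claim, and let $x\in X_U(I)$ and $h\in L(I)$. As $X_U$ has degree at most $d$, the element $h$ fixes $x$ if and only if $h|_S$ fixes $x|_S$ for all $S\subseteq I$ with $\card S\le d$. For each such $S$ choose an injection $\pi_S\colon S\to D$. It acts injectively on $X_U(S)$, so $h|_S$ fixes $x|_S$ if and only if $\pi_S(h|_S)\in\Lambda$. This condition does not involve $x$.
\end{proof}

Fix $U$ as in Lemma~\ref{lem:free}, and put $X':=X_U$. Let $H(I)$ be the quotient of $L(I)$ by the common stabilizer. Then $H(I)$ acts freely on $X'(I)$. By~\eqref{eq:natural}, a pointed map from $I$ to $J$ sends the stabilizer in $L(I)$ into the stabilizer in $L(J)$. It therefore induces a homomorphism $H(I)\to H(J)$, and~\eqref{eq:natural} remains valid.

Let $Y(I)$ be the set of orbits of $H(I)$ on $X'(I)$. Sending $\sigma$ to the orbit of $[\sigma]_U$ makes $Y$ a system on $V\setminus U$. It is recurrent because $X'$ is.

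\begin{lemma}
\label{lem:glue}
Let $\mathcal S$ be a family of subsets of $I$ closed under taking subsets. Let $x_S\in X'(J\sqcup S)$, $S\in\mathcal S$, be compatible. Suppose that $y\in Y(J\sqcup I)$ and that $y|_{J\sqcup S}$ is the orbit of $x_S$ for all $S\in\mathcal S$. Then the orbit $y$ contains an element $x$ with $x|_{J\sqcup S}=x_S$ for all $S\in\mathcal S$.
\end{lemma}

\begin{proof}
Take any $x'\in y$. By freeness, there is a unique $h_S\in H(J\sqcup S)$ with $h_S\cdot x'|_{J\sqcup S}=x_S$. Uniqueness shows that $h_S|_{J\sqcup R}=h_R$ for $R\subseteq S$. Regard all $h_S$ as elements of $H(J\sqcup I)$, and put
\[
g_S:=\sum_{R\subseteq S}(-1)^{\card{S\setminus R}}h_R,\qquad h:=\sum_{S\in\mathcal S}g_S.
\]
Let $Q\in\mathcal S$. The restriction of $h_R$ to $J\sqcup Q$ is $h_{R\cap Q}$. Hence the restriction of $g_S$ is $g_S$ if $S\subseteq Q$. Otherwise it is $0$, because the terms cancel in pairs. By M\"obius inversion, $h|_{J\sqcup Q}=\sum_{S\subseteq Q}g_S=h_Q$. Take $x:=h\cdot x'$.
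\end{proof}

\begin{lemma}
\label{lem:smaller}
The system $Y$ has degree at most $d$, and $c(Y)<c(X)$.
\end{lemma}

\begin{proof}
Let $y,y'\in Y(I)$ have the same restrictions to all sets of size at most $d$, and let $x\in y$. By Lemma~\ref{lem:glue}, some $x'\in y'$ has the same restrictions to these sets as $x$. Then $x=x'$, so $y=y'$.

Let $y_1,\dots,y_c\in Y(D)$ be distinct elements with a common boundary. By Lemma~\ref{lem:glue}, applied to the proper subsets of $D$, there are $x_i\in y_i$ with a common boundary. By Lemma~\ref{lem:action}, the elements $e_{\id}\cdot x_i$ have this boundary too.

The operator $e_{\id}$ moves $[0]_U$, because $e_{\id}\cdot[0]_U$, as an element of $X(U\sqcup D)$, restricts to $t\ne[0]$ on $D$. By Lemma~\ref{lem:free} it moves every $x_i$. We have found $2c$ distinct elements of $X'(D)$ with a common boundary. So $2c(Y)\le c(X')\le c(X)$ by Lemma~\ref{lem:top}.
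\end{proof}

\begin{lemma}
\label{lem:lift}
If $Y$ is tame, then so is $X'$.
\end{lemma}

\begin{proof}
Let $Y$ be complete over $W$. The orbits of compatible elements $x_S\in X'_W(S)$ are compatible elements of the sets $Y_W(S)$. So Lemma~\ref{lem:glue}, with $J=W$, shows that $X'$ is complete over $W$.

Let $(y_n)$ be a word model of $Y$, with index sets $J$ and $E$. We first choose $w_n\in y_n$ so that deleting any block from $w_{n+1}$ gives $w_n$. Fix $M$, and take any $w\in y_{M'}$ with $M'$ very large. For $n\le M$, colour each $n$-element set of blocks by the restriction of $w$ to $J$ and these blocks, renumbered in order. This colour belongs to the finite set $y_n$. Ramsey's theorem gives $M$ blocks on which the colour depends only on $n$. Thus a suitable finite sequence $w_0,\dots,w_M$ exists for each $M$, and K\"onig's lemma gives an infinite one.

Next, replace $E$ by $E':=E\sqcup D$. Let $\varepsilon_i\colon D\to\{i\}\times D$ be the obvious bijection, and put
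\[
w_n':=(e_{\varepsilon_1}+\dots+e_{\varepsilon_n})\cdot w_n\in X'\bigl(J\sqcup([n]\times E')\bigr).
\]
By~\eqref{eq:natural}, deleting any block from $w_{n+1}'$ gives $w_n'$.

Let $x\in X'(I)$. Its orbit is $\pi y_n$ for some $n$ and $\pi$. So $x=(e_{\alpha_1}+\dots+e_{\alpha_M})\cdot\pi w_n$ for some pointed maps $\alpha_i$ from $D$ to $I$. We may assume that $M=n$, since we can add summands $e_\alpha=0$, and we can add blocks that $\pi$ sends to $*$. Extend $\pi$ by $\alpha_i\varepsilon_i^{-1}$ on $\{i\}\times D$. Then $x=\pi w_n'$. So $(w_n')$ is a word model of $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $X$ be recurrent and of degree at most $d$. We use induction on $d$ and, for fixed $d\ge1$, on $c(X)$. If $d=0$, then every $X(I)$ has one element, because $X(\emptyset)$ has one element, and $X$ is trivially tame.

Let $d\ge1$. If some $X_U$ has degree at most $d-1$, then $X_U$ is tame by the induction hypothesis. Otherwise construct $X'=X_U$ and $Y$ as above. By Lemma~\ref{lem:smaller} and the induction hypothesis, $Y$ is tame, so $X_U$ is tame by Lemma~\ref{lem:lift}. In both cases $X$ is tame by Lemma~\ref{lem:local}\ref{it:tame}.
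\end{proof}

\section{Conjunction-free minions}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $A$ and $B$ be nonempty finite sets, and let $K$ be a minion of functions from $A$ to $B$. The following conditions are equivalent.
\begin{enumerate}
\item\label{it:main-CF} $K$ is conjunction-free.
\item\label{it:main-rank} The functions in $K$ have bounded rank.
\item\label{it:main-prog} $K$ is the union of the minions of finitely many nilpotent programs.
\end{enumerate}
If they hold, then $K$ is well-quasi-ordered by the minor relation.

In particular, for every $k$ there is an $r$ such that every function without a $k$-conjunction has rank at most $r$. The abelian group in its representation can be taken to be a direct product of groups of prime order.
\end{theorem}

The proof has two steps. We apply Theorem~\ref{thm:tame} to a limit of an arbitrary sequence in $\CF_k$, and we show that the resulting word model is a nilpotent program. Fix a nonprincipal ultrafilter on the positive integers. ``Almost all $j$'' means all $j$ in some member of this ultrafilter.

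\begin{proposition}
\label{prop:limit}
Let $f_1,f_2,\ldots\in\CF_k$. There are finite sets $J$ and $E$ and functions $w_n\colon A^{J_*}\times(A^E)^n\to B$, $n\ge0$, with the following properties.
\begin{enumerate}
\item\label{it:below} Each $w_n$ is a minor of $f_j$ for almost all $j$.
\item\label{it:above} For almost all $j$, the function $f_j$ is a minor of some $w_n$.
\item\label{it:neutral} If $\vect x_i=(z_*,\dots,z_*)$, then
\[
w_n(\vect z,\vect x_1,\dots,\vect x_n)=w_{n-1}(\vect z,\vect x_1,\dots,\vect x_{i-1},\vect x_{i+1},\dots,\vect x_n).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_j$ be the set of arguments of $f_j$, and let $V$ be the ultraproduct of the sets $V_j$. Choose a representative $(v_j)$ of each $v\in V$.

Let $\sigma$ be an $I$-labelling of $V$. For almost all $j$, the elements $v_j$ with $v\in\supp\sigma$ are distinct. For these $j$, define $\sigma^j\colon V_j\to I_*$ by $\sigma^j(v_j):=\sigma(v)$ for $v\in\supp\sigma$, and by $*$ elsewhere. There are only finitely many functions $A^{I_*}\to B$, so the minor $(f_j)_{\sigma^j}$ is the same function for almost all $j$. Call this function $[\sigma]$.

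We have $[\pi\sigma]=[\sigma]_\pi$, so we obtain a system $X$ in which pointed maps act by taking minors. The restriction $x|_S$ is obtained by identifying all arguments outside $S$ with $z_*$. Every element of $X(I)$ is a minor of almost all $f_j$, and so belongs to $\CF_k$.

\emph{The system has degree at most $N(k,2)$.} Suppose that $x,y\in X(I)$ have the same restrictions to all sets of at most this size. Substitute a constant $a$ for $z_*$. The resulting functions agree within Hamming distance $N(k,2)$ of $(a,\dots,a)$, so they are equal by Lemma~\ref{lem:ball}. As $a$ is arbitrary, $x=y$.

\emph{The system is recurrent.} Given $I$ and $r$, put $N:=N(k,r\card A^{\card I+1})$. Let $\sigma_1,\dots,\sigma_r$ and $\tau_1,\dots,\tau_N$ be as in the definition of recurrence. Choose one $j$ for which the points of all these supports have distinct representatives and $f_j$ gives the correct value of each $[\sigma_i+\tau_T]$. For each $i\in[r]$ and $\vect z\in A^{I_*}$, the map $T\mapsto\vect z\circ(\sigma_i+\tau_T)^j$ is a cube in the domain of $f_j$. Lemma~\ref{lem:return}, applied to all these cubes, gives the required $T$.

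By Theorem~\ref{thm:tame}, $X$ has a word model $(w_n)$ and is complete over some $U$. Properties \ref{it:below} and \ref{it:neutral} are immediate. To prove \ref{it:above}, take $m\ge N(k,2)$ large enough for completeness. For almost all $j$ we may identify $U$ with a subset of $V_j$ by $u\mapsto u_j$. Put $I_j:=V_j\setminus U$. For $S\subseteq I_j$, let $x_{j,S}\colon A^{(U\sqcup S)_*}\to B$ be the minor of $f_j$ obtained by substituting $z_*$ for all arguments outside $U\sqcup S$.

We claim that, for almost all $j$, we have $x_{j,S}\in X_U(S)$ for every $S\subseteq I_j$ with $\card S\le m$. Otherwise, for almost all $j$ there is a counterexample $S_j$, and we may assume that these sets all have the same size $s\le m$. Enumerate each $S_j$. This gives distinct elements $v^1,\dots,v^s$ of $V\setminus U$. Let $\sigma$ be the $[s]$-labelling that sends $v^i$ to $i$ and all other points to $*$. By definition, $[\sigma]_U$ equals $x_{j,S_j}$ for almost all $j$, once $S_j$ is identified with $[s]$. This contradicts the choice of $S_j$.

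Fix $j$ as in the claim. The elements $x_{j,S}$ are compatible. So there is an $x\in X(U\sqcup I_j)$ with $x|_{U\sqcup S}=x_{j,S}$ whenever $\card S\le m$. Substitute a constant $a$ for $z_*$ in $x$. The resulting function agrees with $f_j$ within Hamming distance $m$ of $(a,\dots,a)$, so it equals $f_j$ by Lemma~\ref{lem:ball}. Thus $x$ is $f_j$ with one fictitious argument $z_*$ added. Since $x=\pi w_n$ for some $n$ and $\pi$, we get $f_j\le x\le w_n$.
\end{proof}

Let $(w_n)$ be as in Proposition~\ref{prop:limit}, and regard $\Sigma:=A^E$ as an alphabet. For $\vect z\in A^{J_*}$, define a function on the words over $\Sigma$ by
\[
F_{\vect z}(\vect x_1\cdots\vect x_n):=w_n(\vect z,\vect x_1,\dots,\vect x_n).
\]
Write $u\sim u'$ if $F_{\vect z}(vuv')=F_{\vect z}(vu'v')$ for all words $v$ and $v'$. This is a congruence of the free monoid $\Sigma^*$. Let $G_{\vect z}$ be the quotient, the syntactic monoid of $F_{\vect z}$. By Proposition~\ref{prop:limit}\ref{it:neutral}, the letter $o:=(z_*,\dots,z_*)$ represents its identity element.

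\begin{proposition}
\label{prop:nilpotent}
Each $G_{\vect z}$ is a finite nilpotent group. Consequently, the $w_n$ are the functions of a nilpotent program with group $\prod_{\vect z}G_{\vect z}$.
\end{proposition}

\begin{proof}
Fix $\vect z$. All $w_n$ belong to $\CF_k$. So for fixed $v$, $v'$, and $n$, the function $u\mapsto F_{\vect z}(vuv')$ on $\Sigma^n=A^{[n]\times E}$ belongs to $\CF_k$.

\emph{The monoid is finite.} Consider the residuals $F^v\colon u\mapsto F_{\vect z}(vu)$. Suppose that $F^v$ and $F^{v'}$ agree on all words of length at most $N(k,2)$. Since the letter $o$ can be deleted, they agree within Hamming distance $N(k,2)$ of $o^n$, for every $n$. By Lemma~\ref{lem:ball} they are equal. Hence there are only finitely many residuals. A word $u$ acts on them by $F^v\mapsto F^{vu}$, and two words act in the same way exactly when they are equivalent. So $G_{\vect z}$ is finite.

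It follows that finitely many pairs $(v,v')$ suffice to distinguish all inequivalent words. Lemma~\ref{lem:return} now gives an $N\ge2$ with the following property:
\begin{equation}
\label{eq:words}
\text{for every cube $\gamma$ of dimension $N$ in any $\Sigma^n$, there is a $T\ne\emptyset$ with $\gamma(T)\sim\gamma(\emptyset)$.}
\end{equation}

\emph{The monoid is a group.} Let $u$ be a word of length $\ell$. Start with $o^{N\ell}$, cut it into $N$ segments of length $\ell$, and let $\gamma(T)$ be obtained by writing $u$ in the segments with index in $T$. By~\eqref{eq:words}, some positive power of $u$ represents the identity.

\emph{The group is nilpotent.} Otherwise some left-normed commutator $[g_1,\dots,g_N]$ is different from $1$. Write it as a product of the elements $g_i$ and $g_i^{-1}$, and replace each factor by a word that represents it. Let $\gamma(\emptyset)$ be the resulting word. Obtain $\gamma(T)$ by overwriting with $o$ all letters that come from factors $g_i^{\pm1}$ with $i\in T$. Then $\gamma$ is a cube. For $T\ne\emptyset$, the word $\gamma(T)$ represents a commutator with an entry $1$, and so represents $1$. This contradicts~\eqref{eq:words}.

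Finally, let $\varphi(\vect z,\vect x)$ be the class of the letter $\vect x$ in the factor $G_{\vect z}$ of the direct product. Let $\psi(\vect z,g)$ be the value of $F_{\vect z}$ on any word that represents the $\vect z$-component of $g$. This is the required program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\CF_k$ is well-quasi-ordered. Let $f_1,f_2,\ldots\in\CF_k$. By Proposition~\ref{prop:limit}\ref{it:above}, there are $i$ and $n$ with $f_i\le w_n$. By Proposition~\ref{prop:limit}\ref{it:below}, there is a $j>i$ with $w_n\le f_j$.

Assume \ref{it:main-CF}. Then $K$ is well-quasi-ordered, so it is a finite union of directed minions. Each of them is countable and hence has a cofinal chain $f_1\le f_2\le\cdots$. Apply Propositions~\ref{prop:limit} and~\ref{prop:nilpotent} to this chain. The minion of the resulting program is included in the directed minion. It contains infinitely many of the $f_j$, and therefore all of them. So the two minions coincide, which proves \ref{it:main-prog}.

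Condition \ref{it:main-prog} implies \ref{it:main-rank} by Lemma~\ref{lem:program-rank}, and \ref{it:main-rank} implies \ref{it:main-CF} by Lemma~\ref{lem:rank-CF}. The last two statements follow by taking $K=\CF_k$ and using Lemma~\ref{lem:program-rank} again.
\end{proof}

\section{Stable classes, clones, and Boolean functions}
\label{sec:conseq}

\subsection{Stable classes and clones}

Theorem~\ref{thm:main} needs no stability assumption, so it applies to every pair of clones.

\begin{corollary}
\label{cor:stable}
There are only countably many conjunction-free minions of functions from $A$ to $B$. They satisfy the descending chain condition, and each is defined by a single relation pair. In particular, this holds for the conjunction-free $(C_1,C_2)$-stable classes, for all clones $C_1$ and $C_2$.
\end{corollary}

\begin{proof}
Up to isomorphism there are only countably many nilpotent programs. So the first two claims follow from Theorem~\ref{thm:main}.

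Let $K\subseteq\CF_k$ be a minion, and consider the minimal functions outside $K$, up to equivalence. Those in $\CF_k$ form an antichain, so there are finitely many. A function outside $\CF_k$ has a minor outside $\CF_k$ of arity at most $k+\card A$: identify the arguments within each block of a $k$-conjunction, and identify the remaining arguments according to their values. So there are also only finitely many minimal functions of this second kind.

Hence there is an $m$ such that $f\in K$ if and only if all $m$-ary minors of $f$ belong to $K$. This says that $K$ is defined by the pair $(R,K^{(m)})$, where $R\subseteq A^{A^m}$ is the set of $m$-ary projections and $K^{(m)}\subseteq B^{A^m}$.
\end{proof}

In our notation, the usual term condition for supernilpotence~\cite{AicMud,KeaSze} reads as follows. An algebra is \emph{$s$-supernilpotent} if, for every term operation $f$ and every cube $\gamma$ of dimension $s+1$, the equality $f(\gamma(T))=f(\gamma(T\cup\{s+1\}))$ holds for $T=[s]$ whenever it holds for all $T\subsetneq[s]$. The algebra and its clone are \emph{supernilpotent} if this is true for some $s\ge1$.

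\begin{corollary}
\label{cor:supernil}
For a clone $C$ on a finite set, the following conditions are equivalent.
\begin{enumerate}
\item $C$ is supernilpotent.
\item $C$ is conjunction-free.
\item The operations in $C$ have bounded rank.
\end{enumerate}
A finite set carries only countably many such clones. Each is finitely related and has only countably many subclones.
\end{corollary}

\begin{proof}
If $\gamma$ is an $(s+1)$-conjunction in $f$, then the cube $T\mapsto\gamma([s+1]\setminus T)$ violates the term condition. So (i) implies (ii).

Conversely, let $C\subseteq\CF_k$ and $s:=N(k,2)$. Suppose that $f\in C$ and $\gamma$ satisfy the hypothesis of the term condition. Apply Lemma~\ref{lem:return} to the two cubes $T\mapsto\gamma([s]\setminus T)$ and $T\mapsto\gamma([s+1]\setminus T)$, where $T\subseteq[s]$. For the resulting nonempty $T$ we have
\[
f(\gamma([s]))=f(\gamma([s]\setminus T))=f(\gamma([s+1]\setminus T))=f(\gamma([s+1])).
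\]
So (ii) implies (i). Conditions (ii) and (iii) are equivalent by Theorem~\ref{thm:main}.

The countability statements follow from Corollary~\ref{cor:stable}. Take $m$ as in the proof of that corollary. The relation $C^{(m)}\subseteq A^{A^m}$ is preserved by $C$ and contains the projections. Any operation preserving it has all its $m$-ary minors in $C$, and so belongs to $C$.
\end{proof}

\subsection{The degree of a Boolean function}

From now on, $A=B=\{0,1\}$. For a prime $q$, a \emph{$(q,k)$-counter} is a function $\theta(x_1+\dots+x_{kq}\bmod q)$, where $\theta\colon\IZ_q\to\{0,1\}$ is not constant. The next theorem shows that large degree is always witnessed by a large symmetric function.

\begin{theorem}
\label{thm:degree}
For every prime $p$ and every $k$ there is a $d$ with the following property. If a Boolean function has degree greater than $d$ over $\IF_p$, then identifying arguments and substituting constants can turn it into one of the following:
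\begin{enumerate}
\item $x_1\wedge\dots\wedge x_k$, or $x_1\vee\dots\vee x_k$, or the negation of one of these;
\item a $(q,k)$-counter for a prime $q\ne p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Otherwise there are functions $f_j\in\CF_k$ of degree greater than $j$, none of which yields such a counter. Apply Propositions~\ref{prop:limit} and~\ref{prop:nilpotent}. Each $w_n$ is a minor of some $f_j$, so no $w_n$ yields such a counter either.

Suppose that a prime $q\ne p$ divides the order of some $G_{\vect z}$. Let the word $u$ represent an element of order $q$. Since $u$ is not equivalent to the empty word, there are $v$ and $v'$ such that $i\mapsto F_{\vect z}(vu^iv')$ is a nonconstant function of $i\bmod q$.

Take the word $vu^{kq}v'$, and in the $i$-th copy of $u$ replace every entry different from $z_*$ by a variable $x_i$. This copy reads $u$ if $x_i\ne z_*$, and it is a power of $o$ if $x_i=z_*$. Substitute $\vect z$ and this word into the appropriate $w_n$. Modulo $q$, the number of indices $i$ with $x_i\ne z_*$ is $\sum_ix_i$ if $z_*=0$ and $-\sum_ix_i$ if $z_*=1$. So we obtain a $(q,k)$-counter, a contradiction.

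Therefore the group of the program is a $p$-group. By Lemma~\ref{lem:program-rank}, there are $r$ and $s$ such that each $w_n$ has the form $\Gamma(P_1,\dots,P_s)$ with polynomials $P_i$ of degree at most $r$ over $\IF_p$. Every map $\Gamma\colon\IF_p^s\to\IF_p$ is a polynomial of degree at most $s(p-1)$. Thus all $w_n$, and hence almost all $f_j$, have degree at most $rs(p-1)$. This contradicts the choice of the $f_j$.
\end{proof}

\begin{remark}
All functions listed in Theorem~\ref{thm:degree} have large degree themselves. Those in (i) have degree $k$. Suppose that a counter in (ii) has degree $\delta$. Being symmetric, it is a linear combination of the functions $\binom{x_1+\dots+x_{kq}}{i}$ with $i\le\delta$. By Lucas's theorem, its sequence of $kq+1$ values has a period $p^e\le p\delta$. The sequence also has period $q$ and is not constant. A sequence with coprime periods $a$ and $b$ and length at least $a+b-1$ is constant~\cite{FinWil}, so $\delta>(k-1)q/p$.

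Hence a class of Boolean functions closed under minors and substitution of constants has bounded degree over $\IF_p$ if and only if, for some $k$, it contains none of the listed functions.
\end{remark}

\subsection{Excluding a single Boolean function}

Finally, we show that conjunctions are the only functions whose exclusion leaves countably many minions. A \emph{literal minor} of a Boolean function is obtained by substituting a variable, a negated variable, or a constant for each argument. Let $\Ex(g)$ be the minion of all Boolean functions that have neither $g$ nor its negation $\overline g$ as a literal minor. The constant $1$ counts as the empty conjunction.

We need two known facts about threshold functions, that is, Boolean functions whose true points are the solutions of one real linear inequality. A function is \emph{$\ell$-asummable} if, for $1\le m\le\ell$, no sum of $m$ true points equals a sum of $m$ false points in $\IZ^n$, repetitions being allowed. A function is a threshold function if and only if it is $\ell$-asummable for all $\ell$ (Elgot~\cite{Elg}). For every $\ell$, some $\ell$-asummable function is not a threshold function (see Taylor and Zwicker~\cite{TayZwi}).

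\begin{theorem}
\label{thm:dichotomy}
Let $g$ be a Boolean function. If $g$ or $\overline g$ is a conjunction of literals, then $\Ex(g)$ is well-quasi-ordered and has countably many subminions. Otherwise $\Ex(g)$ has continuum many subminions.
\end{theorem}

\begin{proof}
If $g$ or $\overline g$ is a conjunction of literals and $g$ has arity $k$, then $\Ex(g)\subseteq\CF_k$. So Theorem~\ref{thm:main} and Corollary~\ref{cor:stable} apply.

In the remaining case it suffices to show that $\Ex(g)$ is not well-quasi-ordered. It then has an infinite antichain, whose subsets generate distinct minions. We may assume that $g$ has no fictitious arguments.

Suppose first that $g$ is not a threshold function. The class $K_\ell$ of $\ell$-asummable functions is closed under negation. It is also closed under literal minors, because substitution of literals and constants is an affine map. For large $\ell$ we have $g\notin K_\ell$, and hence $K_\ell\subseteq\Ex(g)$. By the two facts above, the descending chain of minions $K_\ell$ does not stabilize.

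Suppose now that $g$ is a threshold function, so that $\overline g$ is one too. Let $h\in\{g,\overline g\}$. The true points of $h$ form a connected subgraph of the hypercube, since from each of them one can walk to a fixed maximizer of the linear form without decreasing it. As neither $h$ nor $\overline h$ is a conjunction of literals, $h$ has at least three true points. So it has distinct true points $\vect a$, $\vect b$, $\vect c$ such that $\vect a$ is adjacent to the other two. Then $\vect a$ lies \emph{between} $\vect b$ and $\vect c$, meaning that $a_i\in\{b_i,c_i\}$ for all $i$.

Let $f_n$ be the $n$-ary function whose true points are the unit vectors; these functions are also used in~\cite{Sparks}. No unit vector lies between two others. A substitution that turns $f_n$ into $h$ must use every argument of $h$. It therefore induces an injective map on tuples that preserves betweenness, which is impossible. Hence $f_n\in\Ex(g)$ for all $n$.

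If $f_m=(f_n)_\sigma$, then evaluation at the unit vectors shows that every fibre of $\sigma$ has exactly one element, so $m=n$. Thus the $f_n$ form an infinite antichain.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Our proof uses an ultrafilter and gives no explicit bound for the rank in Theorem~\ref{thm:main} or for the degree in Theorem~\ref{thm:degree}. It would be interesting to know how fast these bounds must grow with $k$.

Theorem~\ref{thm:dichotomy} decides well-quasi-ordering for the classes $\Ex(g)$, but we have not characterized all well-quasi-ordered minions. Such a minion may contain arbitrarily large conjunctions, as the minion of all conjunctions shows. A structure theorem that also covers these minions remains to be found.

\end{document}
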